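\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks]{hyperref}
\allowdisplaybreaks
\newcommand{\dd}{\mathrm{d}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}

\begin{document}

\begin{center}
{\Large\bf Geometrical inflation for generic couplings\\[2mm]
in Weyl-invariant metric-affine gravity}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We add to quadratic Weyl-invariant Einstein-Cartan gravity a single square,
containing the divergence of the non-metricity vector. The de Sitter vacuum of
the original theory becomes an infinitely long inflationary plateau for any
value of the parity-violating coupling $q$, zero included, with
$n_s\simeq1-2/N$ and $r\simeq12(1+16q^2)/N^2$. Inflation remains purely
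geometrical, and it can coexist with the observed cosmological constant, a
practically vanishing tree-level Higgs mass and a light gravitational axion.
\end{abstract}

Ref.~\cite{K} obtained inflation from geometry alone, using the Weyl-invariant
Einstein-Cartan (EC) action~\cite{KSZ,GT}
\begin{equation}
\label{SEC}
S_{\rm EC}=\int\!\dd^4x\sqrt g\left[\frac{R^2}{f^2}+\frac{\tilde R^2}{\tilde f^2}
+\frac{R\tilde R}{\tilde g^2}\right]
=\int\!\dd^4x\sqrt g\left[\frac{(R+2q\tilde R)^2}{f^2}+\frac{\tilde R^2}{\hat f^2}\right],
\end{equation}
where $q=f^2/4\tilde g^2$ and $\hat f^{-2}=\tilde f^{-2}-4q^2f^{-2}$. In the
conventions of~\cite{K}, the Ricci and Holst scalars read
\begin{align}
\label{R}
R&=\mathring R+2\mathring\nabla_\mu v^\mu-\tfrac23v^2+\tfrac1{24}a^2
+\tfrac12\tau_{\mu\nu\rho}\tau^{\mu\nu\rho}\,,\\
\label{Rt}
\tilde R&=-\mathring\nabla_\mu a^\mu+\tfrac23\,a\cdot v
+\tfrac12E^{\mu\nu\rho\sigma}\tau_{\lambda\mu\nu}\tau^\lambda{}_{\rho\sigma}\,.
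\end{align}
Here $v$, $a$ and $\tau$ are the vector, axial and tensor parts of torsion, and
a ring marks Riemannian quantities.

This mechanism has two costs. First, it needs strong parity violation. Nothing
viable remains at $q=0$, and the recent fits of~\cite{G} use $q\geq15$. Second,
the inflaton is the pseudoscalar that served as the QCD axion in~\cite{KSZ}. If
that field is kept light, the classical theory has no viable inflation even with
the Higgs included, and Ref.~\cite{KS} has to invoke a loop-generated nonminimal
coupling of order $10^{3}$--$10^4$. The conclusion suggested in~\cite{K} was that
one must choose between geometrical inflation and the particle-physics virtues
of~\cite{KSZ}: a small cosmological constant, a vanishing classical Higgs mass
and a gravitational axion.\footnote{The first two can be had within
(\ref{SEC}), by sending $f\to0$ at fixed $q$ and $\hat f$. This corner is in fact
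required. The constant $f^2M_P^4/16$, left out of the slow-roll analysis
of~\cite{K}, equals $f^2/(4q^2\hat f^2)$ times the height of the plateau. The
two costs above remain.}

We show that both costs disappear when the connection is allowed a non-metricity
vector,
\begin{equation}
\Gamma^\mu{}_{\nu\rho}=(\Gamma_{\rm EC})^\mu{}_{\nu\rho}+\delta^\mu_\rho\,Q_\nu\,.
\end{equation}
The curvature changes by $\delta^\rho_\sigma(\p_\mu Q_\nu-\p_\nu Q_\mu)$, which
drops out of $R$ and $\tilde R$. This projective invariance is why metricity
makes no difference to~(\ref{SEC}). There is, however, a further scalar linear in
derivatives of the connection. Under $g_{\mu\nu}\to\Omega^2g_{\mu\nu}$ one has
$v_\mu\to v_\mu+3\p_\mu\log\Omega$, while $a_\mu$ and $Q_\mu$ are inert. Hence
\begin{equation}
D\cdot Q\equiv\mathring\nabla_\mu Q^\mu-\tfrac23\,v\cdot Q
\end{equation}
scales as $\Omega^{-2}$, like the two curvatures. It is the exact analog of the
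Holst scalar, which equals $-D\cdot a$ for $\tau=0$. Our action is
\begin{equation}
\label{S}
S=S_{\rm EC}+\int\!\dd^4x\sqrt g\;\frac{(R+D\cdot Q)^2}{\bar f^2}\,.
\end{equation}
It is polynomial and Weyl-invariant, and it contains neither a mass scale nor an
elementary scalar.

The form of the new term is generic. Completing the square in $D\cdot Q$ brings
any positive quadratic form in $R$, $\tilde R$ and $D\cdot Q$ to
(\ref{SEC}) plus a multiple of $(D\cdot Q+c_1R+c_2\tilde R)^2$. The shift
$Q\to Q+c_2a$ removes $c_2$, up to an inconsequential term quadratic in $\tau$,
and rescaling $Q$ sets any nonzero $c_1$ to one. As in~\cite{K}, we do not add
algebraic bilinears such as $a^2$ or $Q^2$ inside the squares. We return to this
assumption below.

The equivalent metric theory is found by the method of~\cite{KSZ,K}. We use units
with $M_P=1$.

\emph{i)} One auxiliary field for each square turns the Lagrangian into
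\begin{equation}
\label{first}
\mathcal L=s_1(R+2q\tilde R)+s_2\tilde R+s_3(R+D\cdot Q)
-\tfrac14\big(f^2s_1^2+\hat f^2s_2^2+\bar f^2s_3^2\big)\,.
\end{equation}

\emph{ii)} On the branch where gravity is attractive we fix the Weyl gauge by
$s_1+s_3=1/2$, and define $\psi=2s_3$ and $x=4(2qs_1+s_2)$. Then
\begin{align}
\mathcal L&=\tfrac12R+\tfrac14x\tilde R+\tfrac12\psi\,D\cdot Q-V\,,\\
\label{V}
V&=\frac{f^2}{16}(1-\psi)^2+\frac{\hat f^2}{64}\big[x-4q(1-\psi)\big]^2
+\frac{\bar f^2}{16}\psi^2\,.
\end{align}

\emph{iii)} The tensor $\tau$ obeys the same homogeneous equation as in~\cite{K},
with $x$ in place of $4(q+\phi)$, and so it vanishes. Using (\ref{R},\ref{Rt}) and
integrating by parts,
\begin{equation}
\label{vec}
\mathcal L=\tfrac12\mathring R-\tfrac13v^2+\tfrac1{48}a^2
+\tfrac14\,a\cdot\big(\p x+\tfrac23xv\big)
-\tfrac12\,Q\cdot\big(\p\psi+\tfrac23\psi v\big)-V\,.
\end{equation}

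\emph{iv)} Because $R$ contains no $Q^2$, the non-metricity is a Lagrange
multiplier. It imposes $\p_\mu\psi=-\frac23\psi v_\mu$, so on a connected
spacetime $\psi$ vanishes either everywhere or nowhere. For $\psi\equiv0$ we are
back to~(\ref{SEC}). We take $\psi>0$ and put $\vt=x/\psi$. The equations for $Q$,
$a$ and $v$ then have the unique solution
\begin{equation}
\label{sol}
v_\mu=-\tfrac32\,\p_\mu\log\psi\,,\qquad a_\mu=-6\psi\,\p_\mu\vt\,,\qquad
Q_\mu=\frac{xa_\mu-4v_\mu}{2\psi}\,.
\end{equation}

\emph{v)} Substituting in~(\ref{vec}) gives
\begin{equation}
\label{final}
S=\int\!\dd^4x\sqrt g\left[\frac{\mathring R}{2}
-\frac34\left(\frac{(\p\psi)^2}{\psi^2}+\psi^2(\p\vt)^2\right)-V\right].
\end{equation}

This is General Relativity with two ghost-free scalars on a hyperbolic plane. The
potential has a single minimum, the vacuum, at
\begin{equation}
\label{vac}
\psi_v=\frac{f^2}{f^2+\bar f^2}\,,\qquad x_v=4q(1-\psi_v)\,,\qquad
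V_v=\frac{f^2\bar f^2}{16(f^2+\bar f^2)}\,.
\end{equation}
The vacuum of the EC theory, $\psi=0$ and $x=4q$, has the larger energy $f^2/16$.
In~(\ref{final}) it lies at infinite distance, and the potential slopes down from
it. In other words, \emph{the cosmological constant of~(\ref{SEC}) has become an
inflationary plateau, whatever the value of $q$}.

The resulting attractor is of the type introduced in~\cite{Star,KLR}. Such
attractors have been derived from vector distortion~\cite{BK}, from the Nieh-Yan
and Holst invariants~\cite{HHM} and from metric-affine
geometry~\cite{Dio}, but with actions that are not Weyl-invariant. The
Weyl-invariant models of~\cite{MTY,GT,KSZ2} rely on an elementary scalar. The use
of a vector's divergence as a Weyl compensator goes back to~\cite{JV}, in the
context of unimodular gravity. Here it supplies an Einstein-Hilbert term: in the
gauge $s_3={\rm const}$ the vector $v$ vanishes, and $s_3R$ is just such a term.

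We now establish the inflationary dynamics without assuming slow roll. Consider a
spatially flat, expanding FLRW universe. Let $\pi_\psi$ and $\pi_x$ be the
momentum densities conjugate to $\psi$ and $x$, and let $u=x\pi_x+\psi\pi_\psi$.
The kinetic energy in~(\ref{final}) is $T=(\pi_x^2+u^2)/3$, and the equations of
motion are
\begin{gather}
\dot\psi=\tfrac23\psi u\,,\qquad \dot x=\tfrac23(\pi_x+xu)\,,\qquad
\dot\pi_i=-\big(3H+\tfrac23u\big)\pi_i-\p_iV\quad(i=\psi,x)\,,\nonumber\\
\label{ode}
3H^2=T+V\,,\qquad \dot H=-T\,.
\end{gather}
In these variables the system is regular at $\psi=0$, where it describes the EC
cosmologies. It has there the fixed point
\begin{equation}
P:\qquad \psi=0\,,\quad x=4q\,,\quad\pi_x=0\,,\quad\pi_\psi=2H_*\,,\qquad
H_*^2=\frac{f^2}{48}\,.
\end{equation}
Since~(\ref{sol}) gives $Q_0=2\pi_\psi$, this is de Sitter space with constant
non-metricity. We will use the identity
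\begin{equation}
\label{Sigma}
\dot\Sigma=-\frac{2\pi_\psi}{3\sqrt{1+x^2}}\,,\qquad
\Sigma\equiv\frac{\sqrt{1+x^2}}{\psi}\,,
\end{equation}
which follows from $x\dot x=\frac23[(1+x^2)u-\psi\pi_\psi]$. Write
$\eps=-\dot H/H^2$ and
\begin{equation}
\alpha=1+16q^2\,.
\end{equation}
The following statements hold for all $f,\hat f,\bar f>0$ and all real $q$.

\begin{itemize}
\item[(A)] \emph{Every solution with $\psi>0$ exists for all future times and
tends to the vacuum~(\ref{vac}).}

\item[(B)] \emph{Fix a small enough $\delta>0$ and arbitrary initial values
$x_0,\pi_{x0},\pi_{\psi0}$, and let the initial value $\psi_0$ tend to $0^+$. The
number of efoldings before $\psi$ reaches $\delta$ satisfies
\begin{equation}
\label{Ntot}
\psi_0\,N_{\rm tot}\to\tfrac34\sqrt{\alpha(1+x_0^2)}\,.
\end{equation}
After a transient of bounded duration, the solution approaches exponentially an
attractor on which, with $N$ efoldings left,
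\begin{equation}
\label{att}
\psi=\frac{3\alpha}{4N}\Big[1+\mathcal O\Big(\frac{\log N}{N}\Big)\Big]\,,\qquad
\eps=\frac{3\alpha}{4N^2}\Big[1+\mathcal O\Big(\frac{\log N}{N}\Big)\Big]\,.
\end{equation}}

\item[(C)] \emph{If $\bar f/f$ is small enough, the acceleration stops a bounded
number of efoldings after $\psi=\delta$.}
\end{itemize}

To prove (A), note that $H$ decreases to a limit $H_\infty\geq\sqrt{V_v/3}>0$.
Thus $T$ and $V$ are bounded, and so are $\psi$, $x$, $\pi_x$ and $u$. The Friedmann
equation gives $|u|\leq3H$. The friction coefficient $3H+\frac23u$ is therefore at
least $H_\infty$, and $\pi_\psi$ is bounded too. The solution consequently exists
for all future times. By LaSalle's invariance principle~\cite{Khalil}, its limit
set is compact, connected, invariant and contained in $\{T=0\}$.

On that set $\pi_x=u=0$, so $x$ and $\psi$ are constant, $\p_xV=0$ and
$\psi\pi_\psi=0$. If $\psi>0$, then $\pi_\psi=0$ and $\p_\psi V=0$, which is the
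vacuum. If $\psi=0$, then $x=4q$ and $\dot\pi_\psi=-3H_*(\pi_\psi-2H_*)$, whose only
solution bounded for all times is $P$. But a solution with $\psi>0$ cannot tend to
$P$. It would have $\Sigma\to\infty$, whereas~(\ref{Sigma}) makes $\Sigma$
decrease near $P$. This proves (A). The same reasoning shows that every solution
with $\psi=0$ does tend to $P$.

For (B), let $\xi=(x-4q,\pi_x,\pi_\psi-2H_*)$. Near $P$,
\begin{equation}
\dot\xi=A\xi+\mathcal O(\psi)+\mathcal O(|\xi|^2)\,,
\end{equation}
where the eigenvalues of $A$ are $-3H_*$ and the two roots of
\begin{equation}
\label{mperp}
\lambda^2+3H_*\lambda+m_\perp^2=0\,,\qquad m_\perp^2=\frac{\alpha\hat f^2}{48}\,.
\end{equation}
All three have negative real part. By variation of constants, there is a constant
$C$ such that, for small $\delta'$, a solution with $|\xi|\leq\delta'$ keeps
$|\xi|\leq C\delta'$ as long as $\psi\leq\delta'$.

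Take $\delta'\leq\delta$. The solution with $\psi_0=0$ tends to $P$. By continuity,
solutions with small $\psi_0$ enter the region $|\xi|,\psi\leq\delta'$ at a time
independent of $\psi_0$, and by~(\ref{Sigma}) $\Sigma$ has changed by a bounded
amount by then. From that time until $\psi=\delta'$,
\begin{equation}
\frac{\dot\Sigma}{H}=-\frac{4}{3\sqrt\alpha}\,\big[1+\mathcal O(\delta')\big]\,.
\end{equation}
The same estimate with $\delta$ in place of $\delta'$ bounds the remaining
duration. Sending $\psi_0\to0$ and then $\delta'\to0$ yields~(\ref{Ntot}).

The fourth eigenvalue at $P$ is zero, since $\dot\psi$ has no linear term. The
center manifold theorem~\cite{Carr} then provides a smooth, locally invariant
curve $\xi=\xi(\psi)=\mathcal O(\psi)$, which attracts solutions exponentially
while they stay near $P$. On this curve $\dot\psi=\mathcal O(\psi^2)$, and hence
$\dot x=\mathcal O(\psi^2)$. Together with the definition of $u$, this gives
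\begin{equation}
\label{cm}
\pi_x=-4qu+\mathcal O(\psi^2)\,,\qquad u=\frac{2H_*\psi}{\alpha}+\mathcal O(\psi^2)\,.
\end{equation}
Therefore
\begin{equation}
\label{flow}
\frac{\dot\psi}{H}=\frac{4\psi^2}{3\alpha}+\mathcal O(\psi^3)\,,\qquad
\eps=\frac{T}{H^2}=\frac{4\psi^2}{3\alpha}+\mathcal O(\psi^3)\,,
\end{equation}
and integrating the first relation gives~(\ref{att}).

For (C), first set $\bar f=0$. The argument for (A) now excludes $H_\infty>0$, so
$H\to0$. The potential is a positive quadratic form in $z=(\psi-1,x)$, so $z$ and
$\pi$ are $\mathcal O(H)$. From~(\ref{ode}),
$\dd(z\cdot\pi)/\dd t=2T-2V+\mathcal O(H^3)$, that is,
\begin{equation}
\frac{\dd}{\dd t}\Big(H+\frac{z\cdot\pi}{4}\Big)=-\frac32H^2+\mathcal O(H^3)\,.
\end{equation}
Thus $Ht\to2/3$. The time average of $\eps=\dd H^{-1}/\dd t$ is $3/2$, so $\eps>1$
at some finite time. This strict inequality survives small changes of $\bar f$ and
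of the data. The set $\{\psi=\delta,\ |\xi|\leq C\delta\}$ is compact, and $C$ and
$\delta$ can be chosen uniformly for $\bar f\leq f$. Statement (C) follows.

We turn to the perturbations, using the usual adiabatic-entropic
decomposition~\cite{Gordon}. In the coordinates $(\log\psi,x)$ the field-space
metric does not depend on $\psi$. On the attractor, $\p_xV$ and all derivatives of
$V$ involving $\log\psi$ are $\mathcal O(\psi)$. The entropic mode therefore has
squared mass $\frac23\alpha\,\p_x^2V=m_\perp^2$, up to relative corrections
$\mathcal O(1/N)$, and it decays outside the horizon.

In the orthonormal frame $\sqrt{3/2}\,(\dd\log\psi,\psi\,\dd\vt)$ the velocity is
proportional to $(u,\pi_x)$. By~(\ref{cm}) its direction changes only at a rate
$\mathcal O(\psi^2)$, while the frame rotates at the rate
$\psi\dot\vt=\frac23\pi_x$. The trajectory thus turns at the rate
$\omega\simeq4|q|H/N$. For a massive entropic mode, the effect on the curvature
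spectrum is of second order in $\omega/H$~\cite{CW}, i.e.\ $\mathcal O(N^{-2})$.
The single-field expressions $\mathcal P_\zeta\simeq H^2/(8\pi^2\eps)$ and
$r\simeq16\eps$ therefore apply. With (\ref{att},\ref{flow}) we obtain, at fixed
couplings,
\begin{equation}
\label{pred}
n_s=1-\frac2N+\mathcal O\Big(\frac{\log N}{N^2}\Big)\,,\qquad
r=\frac{12\,(1+16q^2)}{N^2}\Big[1+\mathcal O\Big(\frac{\log N}{N}\Big)\Big]\,.
\end{equation}
The normalization $V/\eps\simeq5\times10^{-7}$ fixes
$f\simeq2.4\times10^{-3}\sqrt\alpha/N$. The role of parity violation is thus
reversed with respect to~\cite{K}. Inflation does not need it, and the tensor
amplitude measures it.

In two cases the background is exactly single-field. For $q=0$ and any $\hat f$,
the line $x=0$ is invariant. For $\hat f\to\infty$ and any $q$, we have $s_2=0$
and $x=4q(1-\psi)$, so the theory has only one scalar, just like~(\ref{SEC}). In
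both cases the kinetic term is $-\frac34\alpha(\p\log\psi)^2$. Neglecting
$\bar f$, the canonical field $\Phi$ has the E-model potential~\cite{KLR}
\begin{equation}
\label{E}
V=\frac{f^2}{16}\Big(1-e^{-\sqrt{\frac{2}{3\alpha}}\,\Phi}\Big)^2\,.
\end{equation}
With $y=1/\psi$ and $y_e=1+2/\sqrt{3\alpha}$, the slow-roll formulas are
\begin{equation}
N=\frac{3\alpha}{4}\Big(y-y_e-\log\frac{y}{y_e}\Big)\,,\quad
n_s=1-\frac{8(y+1)}{3\alpha(y-1)^2}\,,\quad r=\frac{64}{3\alpha(y-1)^2}\,.
\end{equation}
For $N=55$ they give
\begin{center}
\begin{tabular}{c|ccc}
$|q|$ & $0$ & $1/2$ & $1$\\ \hline
$n_s$ & $0.965$ & $0.966$ & $0.967$\\
$r$ & $0.0035$ & $0.014$ & $0.031$
\end{tabular}
\end{center}
The whole range $|q|\leq1$ agrees with $n_s=0.9649\pm0.0042$~\cite{Planck} and
$r<0.036$~\cite{BK18}. As in the Starobinsky model, the tilt is $2$--$3\sigma$
below the value $0.974\pm0.003$ obtained by adding ACT and DESI data~\cite{ACT}.

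The plateau is infinite because $Q$ enters each of the three scalars linearly.
For $R$ and $\tilde R$ this follows from projective invariance, while for the new
scalar it is part of the definition of the model. To see what is at stake, take
$q=x=0$ and replace $R$ by $R+cQ^2$ in the first square. Eliminating $v$ and $Q$
gives the kinetic term $-\frac34(\p\psi)^2/[\psi^2+6c(1-\psi)]$. This is a
regularized pole~\cite{HHM2}, which shifts $n_s$ by $64cN/9$ when $|c|N^2\ll1$. A
value $c\simeq2\times10^{-5}$ would match~\cite{ACT}, and a much larger one would
spoil the predictions.

The restriction to a single non-metricity vector, on the other hand, is not
essential. A general connection adds to $\Gamma_{\rm EC}$ a tensor
$S_\mu{}^\rho{}_\sigma$ with
\begin{equation}
S_{\mu\rho\sigma}=Q_\mu g_{\rho\sigma}+g_{\mu\rho}w_\sigma+g_{\mu\sigma}w_\rho
-\tfrac12g_{\rho\sigma}w_\mu+\text{traceless parts}\,.
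\end{equation}
Being symmetric in $\rho\sigma$, it enters $R$ and $\tilde R$ only through the
commutator $[S_\mu,S_\nu]$. The traceless parts appear quadratically and vanish on
shell, like $\tau$. The vector $w$ adds $18w^2$ to $R$ and nothing to $\tilde R$.
Since this has the sign of the $a^2$ term, the fourth scalar $D\cdot w$ simply
gives $x$ a second component in~(\ref{final}).

Now take \emph{any} positive-definite quadratic form in $R$, $\tilde R$,
$D\cdot Q$ and $D\cdot w$. It leads to a positive, strictly convex quadratic
potential. Generically its minimum has $\psi_v\neq0$, and the sign of $Q$ can be
chosen so that $\psi_v>0$. Let $x_*$ minimize $V$ at $\psi=0$. Convexity gives
$\p_\psi V<0$ there, and rescaling $Q$ sets $\p_\psi V=-2V$. The
identity~(\ref{Sigma}) holds for vector $x$, and the block of $A$ acting on
$(x,\pi_x)$ still describes damped oscillators with positive squared masses. The
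proofs above therefore carry over with $\alpha=1+|x_*|^2$, and with (C) holding
when the vacuum energy is small enough compared with that of the plateau.

Finally, we couple the Standard Model as in~\cite{KSZ}. It then sees only
$\Gamma_{\rm EC}$, and the Higgs $h$ has the nonminimal terms
$\frac12h^2(\xi_hR+\zeta_h\tilde R+\dots)$. The three properties obtained there
are recovered, because the scale of inflation $f$ controls none of them.

\emph{i)} By~(\ref{vac}), the vacuum energy is $V_v\simeq\bar f^2/16$. The observed
value corresponds to $\bar f\simeq3\times10^{-60}$, deep in the regime of (C). As
in~\cite{KSZ}, this is accommodated by a tiny coupling and not explained.

\emph{ii)} In the vacuum $v=a=\tilde R=0$ and $R=4V_v$. The tree-level Higgs mass
is therefore $m_h^2=-4\xi_hV_v\simeq-\xi_h\bar f^2/4$, which is practically
zero.\footnote{At $P$ one has instead $m_h^2=-12\xi_hH_*^2$, so $h=0$ is stable on
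the plateau for $\xi_h<0$.}

\emph{iii)} Matter sources neither $Q$ nor $\tau$. With $\tau=0$, the
transformation
\begin{equation}
s_2\to s_2+\epsilon s_3\,,\qquad Q_\mu\to Q_\mu+\epsilon a_\mu
\end{equation}
with constant $\epsilon$ leaves (\ref{first}) and all matter couplings invariant,
except for the term $\hat f^2s_2^2$. It acts as $\vt\to\vt+2\epsilon$. For tiny
$\hat f$, the field $\vt$ is thus a pseudo-Goldstone boson, with squared mass
$\hat f^2/48$ in the vacuum. Given a coupling $\vt\,G\tilde G$ to gluons, which is
a separate requirement here as in~\cite{KSZ,KSZ3}, it relaxes the QCD angle.
Inflation survives this limit: at $\hat f=0$, any constant $\vt$ is a solution and
$\psi$ obeys~(\ref{E}) with $\alpha=1$.\footnote{The limits $\hat f\to0$ and
$N\to\infty$ do not commute. Eq.~(\ref{pred}) refers to the latter taken first.}

A light axion brings its own cosmological constraint. If it makes up the dark
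matter and has decay constant $f_a$, the absence of isocurvature perturbations
requires~\cite{Planck15}
\begin{equation}
\label{iso}
H_*\lesssim0.9\times10^7\,{\rm GeV}\,\big(f_a/10^{11}\,{\rm GeV}\big)^{0.408}\,.
\end{equation}
The minimal action~(\ref{S}) violates this bound, like other models with
$r\gtrsim10^{-3}$. A variant that uses $w$ satisfies it and keeps the shift
symmetry. With $R$ and $\tilde R$ still given by (\ref{R},\ref{Rt}), let
\begin{gather}
\label{Sp}
S'=\int\!\dd^4x\sqrt g\left[\frac{\mathcal R^2}{f^2}+\frac{(D\cdot w)^2}{\hat f^2}
+\frac{(\mathcal R+D\cdot Q+a\cdot w)^2}{\bar f^2}\right],\\
\mathcal R=R+2q\tilde R-\big(\tfrac1{24}+\tfrac23q^2+\gamma\big)a^2\,,\qquad\gamma>0\,.\nonumber
\end{gather}
Introduce $s_1,s_2,s_3$ and fix the gauge as before, and now set $\vt=s_2/s_3$.
Both $Q$ and $w$ are Lagrange multipliers. They impose
$v_\mu=-\frac32\p_\mu\log\psi$ and $a_\mu=\p_\mu\vt$, so axial torsion is the
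gradient of the axion, in the spirit of~\cite{DKO}. Up to a divergence,
$\mathcal R=\mathring R-\frac23(v-qa)^2-\gamma a^2$. Completing the square gives
\begin{gather}
\mathcal L=\frac{\mathring R}{2}-\frac{3\alpha'}{4}(\p\log\psi)^2
-\frac{2q^2+3\gamma}{6}(\p\vt')^2-\frac{f^2}{16}(1-\psi)^2
-\frac{\bar f^2+\hat f^2\vt^2}{16}\,\psi^2\,,\\
\alpha'=\frac{3\gamma}{2q^2+3\gamma}\,,\qquad
\vt'=\vt+\frac{3q\log\psi}{2q^2+3\gamma}\,.\nonumber
\end{gather}
For tiny $\hat f$ and $\bar f$, this is the model~(\ref{E}) with $\alpha=\alpha'$,
together with a free axion whose decay constant does not depend on the inflaton.
Properties \emph{i)} and \emph{ii)} are unchanged, and the shift symmetry is
realized as $s_2\to s_2+\epsilon s_3$, $Q\to Q-\epsilon w$.

The gluon coupling can now be written as a polynomial, Weyl-invariant operator of
dimension four. It is $a_\mu K^\mu$, with $K^\mu$ the Chern-Simons current of QCD.
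Once $w$ is eliminated, this equals $-\vt\,\mathring\nabla_\mu K^\mu$ up to a
divergence, which is the gauge-invariant $\vt\,G\tilde G$ term. Its coefficient
sets $f_a$.

For $N\simeq50$ the tilt is $n_s\simeq0.96$, and the normalization of the spectrum
gives $H_*\simeq1.7\times10^{13}\sqrt{\alpha'}$~GeV. The choice $\alpha'=10^{-9}$,
$f_a=10^{16}$~GeV therefore obeys~(\ref{iso}). The price is a small $\gamma$, an
unobservable $r$, and the small misalignment angle that such an $f_a$ always
requires.

Our analysis is classical apart from the linear perturbations, and it does not
address inhomogeneous initial data or the details of reheating. Within these
limits, Weyl-invariant gravity with a non-metric connection inflates by geometry
alone for generic couplings, and doing so does not require abandoning the
particle-physics properties of~\cite{KSZ}.

\end{document}
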